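# Stochastic homogenization of viscous Hamilton–Jacobi equations without superlinear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order convex Hamilton–Jacobi equations homogenize in stationary ergodic media as soon as the Hamiltonian is coercive. When a diffusion is present, the known theorems require superlinear power growth or a gradient bound on the approximate correctors. We remove both requirements. For arbitrarily degenerate diffusions in divergence form, we prove almost sure homogenization for convex coercive Hamiltonians with no condition on their growth. In nondivergence form, the same holds when the slope of the Hamiltonian at infinity exceeds an explicit threshold, and an example shows that homogenization can fail at the threshold. The main step is an oscillation estimate, proved by a maximum principle in many variables.

**MSC codes.** 35B27, 35D40, 35K65, 35R60

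## 1. Introduction

### 1.1. Settings and motivations

We study the limit as $\varepsilon\to0$ of the solutions of

$$
\begin{cases}u^\varepsilon_t+F\left(\varepsilon D^2u^\varepsilon,Du^\varepsilon,\frac x\varepsilon\right)=0&\text{in }\mathbb R^n\times(0,\infty),\\ u^\varepsilon(\cdot,0)=u_0&\text{on }\mathbb R^n,\end{cases}\tag{1.1}
$$

where

$$F(X,p,y)=-\operatorname{tr}(A(y)X)-b(y)\cdot p+H(p,y).$$

The coefficients are stationary ergodic random fields, $A$ may be degenerate, and $H$ is convex in $p$. The choice $b=\operatorname{div}A$ gives the divergence form equation

$$u^\varepsilon_t-\varepsilon\operatorname{div}\left(A\left(\tfrac x\varepsilon\right)Du^\varepsilon\right)+H\left(Du^\varepsilon,\tfrac x\varepsilon\right)=0.\tag{1.2}$$

Homogenization means that, almost surely, $u^\varepsilon$ converges locally uniformly to the solution of a deterministic problem

$$u_t+\overline H(Du)=0\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0.\tag{1.3}$$

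For (1.2) with $A=0$, coercivity of $H$ is enough. We ask whether it remains enough in the presence of diffusion.

Two basic models lead to this question. The first is the optimal control of a diffusion by a bounded drift, whose Hamiltonian grows only linearly. The second is the viscous $G$-equation of turbulent combustion,

$$u^\varepsilon_t-\varepsilon\operatorname{div}\left(A_0\left(\tfrac x\varepsilon\right)Du^\varepsilon\right)+c\left(\tfrac x\varepsilon\right)|Du^\varepsilon|+W\left(\tfrac x\varepsilon\right)\cdot Du^\varepsilon=0,\tag{1.4}$$

with a burning speed $c>0$ and an incompressible flow $W$.

### 1.2. Literature overview

The first-order theory is due to Souganidis [S99] and Rezakhanlou and Tarver [RT00]. For general coercive Hamiltonians, see [AS13].

Viscous equations were first homogenized by Lions and Souganidis [LS05a] and by Kosygina, Rezakhanlou and Varadhan [KRV06]. Armstrong and Souganidis [AS12] and Armstrong and Tran [AT14] extended these results to unbounded environments. In all four papers, $H$ lies between superlinear powers of $|p|$.

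The short argument of [LS10] gives convergence in probability once the approximate correctors are uniformly Lipschitz. For degenerate diffusions and linear growth, the Lipschitz bound of [LS05b] requires the Hamiltonian to dominate the derivatives of the coefficients. A condition of that kind is also assumed in [AC18], which treats homogeneous Hamiltonians in media with a finite range of dependence. To our knowledge, it has remained open whether convexity and coercivity suffice for (1.2).

Convexity is not needed in one dimension [D23, KY24]. In higher dimensions it cannot be dropped [Z17, FFZ21], and for viscous equations it cannot be weakened to quasiconvexity [J26].

The inviscid $G$-equation was homogenized in periodic flows in [CNS11, XY10] and in random flows in [NN11, CS13]. The viscous equation with constant diffusion and periodic flows is studied in [LXY11].

### 1.3. A brief description of the proof of Theorem 1

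For $\lambda>0$ and $p\in\mathbb R^n$, the approximate corrector $v^\lambda=v^\lambda(\cdot,p)$ is the bounded solution of

$$\lambda v^\lambda+F(D^2v^\lambda,p+Dv^\lambda,y)=0\quad\text{in }\mathbb R^n.\tag{1.5}$$

The usual first step is a gradient bound by Bernstein's method, where superlinearity absorbs the derivatives of the coefficients. We bound only the oscillation of $v^\lambda$ on unit balls.

Half of this bound comes from integrating the equation, as is done for the $G$-equation in [CNS11]. Integration controls $Dv^\lambda$ in $L^1_{\rm loc}$. Moser's iteration, run in $W^{1,1}$, then shows that $v^\lambda$ cannot rise far above its local averages.

The difficulty is to exclude thin, deep wells. Subsolutions do have them: if $0<s<n-2$, then $u=-|y|^{-s}$ satisfies $-\Delta u+|Du|\le C$. Since $A$ is degenerate, we cannot use a Harnack inequality to rule them out for solutions.

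We compare a point $x$ near the bottom of a well with $N$ nearby points $y_i$ outside it. A penalization holds each $y_i$ in a narrow cone with vertex $x$, and the axes of the cones form a fine net of directions. The maximum principle and convexity bound the optimal velocity at $x$ independently of $N$. One of the points $y_i$ then lies almost exactly in the direction of this velocity, and coercivity at that point gives a contradiction. The use of several points together with convexity is related to the semiconcavity estimates of Ishii and Lions [IL90].

Given the oscillation bound, we prove convergence in probability by the weak limit argument of [LS10, AS12]. A second use of convexity and of the ergodic theorem makes the convergence almost sure.

### 1.4. Main results

Let $(\tau_z)_{z\in\mathbb R^n}$ be a jointly measurable, measure preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. All coefficients are measurable and stationary; for example, $H(p,y+z,\omega)=H(p,y,\tau_z\omega)$.

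We fix $L\ge1$, $\delta\in(0,1]$ and a nondecreasing function $\Theta:[0,\infty)\to[0,\infty)$. We assume the following for every $\omega$.

- **(I)** $A=\sigma\sigma^T+S$ with $S$ antisymmetric, and $\sigma,S,b$ have $C^{0,1}(\mathbb R^n)$ norms at most $L$.
- **(II)** $H$ is convex in $p$, and $H(p,y)\le\Theta(|p|)$.
- **(III)** $|H(p,y)-H(p,z)|\le L(1+|H(p,y)|)\,|y-z|$ whenever $|y-z|\le1$.
- **(IV)** $H(p,y)\ge\left(\delta+\|b-\operatorname{div}A\|_{L^\infty(\mathbb R^n)}\right)|p|-L$.

The function $\Theta$ is arbitrary. The matrix $S$ does not affect $\operatorname{tr}(AX)$. It is included so that (IV) allows large incompressible drifts.

**Theorem 1.** *Assume (I)–(IV). There exist a convex function $\overline H:\mathbb R^n\to\mathbb R$, with $\overline H(p)\ge\delta|p|-L$, and an event of probability one on which the following holds. For every bounded, uniformly continuous $u_0$, the solution $u^\varepsilon$ of (1.1) converges locally uniformly in $\mathbb R^n\times[0,\infty)$ to the solution $u$ of (1.3).*

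**Corollary 1.** *Almost sure homogenization holds in each of the following cases, where all bounds are uniform in $y$ and $\omega$.*

1. *Equation (1.2), where $A$ is bounded in $C^2$, $A\xi\cdot\xi\ge0$ for all $\xi$, and $H$ satisfies (II), (III) and $H\to\infty$ as $|p|\to\infty$.*
2. *Equation (1.1), where (I)–(III) hold and $H/|p|\to\infty$ as $|p|\to\infty$.*
3. *Equation (1.4), where $A_0\ge0$ is bounded in $C^2$, $c\ge\delta$ is bounded in $C^{0,1}$, and $W=-\operatorname{div}S$ for a stationary antisymmetric $S$ bounded in $C^2$.*

Part 1 answers the question of Subsection 1.1. It covers $c(y)|p|-f(y)$ with no smallness assumption on $Dc$, as well as mixed growth such as $c(y)(|p_1|+p_2^2)$ in the plane.

Part 2 contains the uniformly coercive case of [AT14] and extends it to growth such as $|p|\log(1+|p|)$ or $e^{|p|}$. We do not treat the nonuniformly coercive case of [AT14].

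Part 3 allows any flow intensity and any degeneracy of $A_0$. When $A_0=0$ and $c$ is constant, more general flows are covered by [CS13].

Theorem 1 rests on the following deterministic estimate.

**Theorem 2.** *Assume (I)–(IV), and let $R>0$. There is $C=C(n,L,\delta,\Theta,R)$ such that, for all $\lambda>0$ and $|p|\le R$,*

$$|v^\lambda(y,p)-v^\lambda(z,p)|\le C(1+|y-z|)\qquad\text{for all }y,z\in\mathbb R^n.$$

The threshold in (IV) cannot be lowered. In particular, Corollary 1(1) is false in nondivergence form.

**Proposition 1.** *Let $n=2$, $b=0$, $S=0$ and $u_0=0$. There are smooth periodic $\sigma$ and $f$ with $\|\operatorname{div}A\|_{L^\infty}=1$ such that, for $H(p,y)=|p|-f(y)$, no sequence $u^{\varepsilon_j}$ with $\varepsilon_j\to0$ converges locally uniformly.*

### Organization of the paper

Section 2 derives Theorem 1 and Corollary 1 from Theorem 2. Section 3 contains the proofs of Theorem 2 and Proposition 1.

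### Notations and conventions

- $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\hat e=e/|e|$ for $e\ne0$.
- $(\operatorname{div}A)_j=\sum_i\partial_iA_{ij}$. Matrices carry the Euclidean norm.
- $\mathcal Lu=\operatorname{tr}(AD^2u)+b\cdot Du$.
- $\kappa\ge0$ is a smooth mollifier supported in $B_1$, and $\kappa_r=r^{-n}\kappa(\cdot/r)$.

Equations are understood in the viscosity sense [CIL92] unless stated otherwise. Solutions of Cauchy problems are bounded on bounded time intervals. Constants $C$ depend on $n,L,\delta,\Theta$ and on a bound for $|p|$, unless other dependence is indicated. We usually omit $\omega$.

## 2. Proof of Theorem 1

Adding a constant to $H$ changes $u^\varepsilon$ by a multiple of $t$ and $v^\lambda$ by a constant. After adding $L+1$ and enlarging $L$ and $\Theta$, we may assume that

$$H(p,y)\ge1+(\delta+\|b-\operatorname{div}A\|_{L^\infty})|p|,\qquad H(p,z)\le(1+L|y-z|)H(p,y)\tag{2.1}$$

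for $|y-z|\le1$. We keep this normalization in the proofs of both theorems. It gives, for $u\in C^2$,

$$F(D^2u,Du,y)\ge-\operatorname{div}(ADu)+\delta|Du|+1\quad\text{a.e.}\tag{2.2}$$

Since $F$ is convex in $(X,p)$, for $\mu\in(0,1)$ we have

$$F(\mu X+Y,\mu p+q,y)\le\mu F(X,p,y)+C(R)(1-\mu)\quad\text{if }|Y|+|q|\le R(1-\mu).\tag{2.3}$$

Here $C(R)$ does not depend on $X$ or $p$.

We first check that comparison holds without growth conditions. The proof uses the familiar device of multiplying the subsolution by $\mu<1$, as in [AT15].

**Lemma 1.** *Let $u$ be a subsolution of (1.5) bounded above, and let $v$ be a supersolution bounded below. Then $u\le v$. The same holds for the equation in (1.1), in $\mathbb R^n\times(0,T)$ or in a bounded cylinder, if $u\le v$ on the parabolic boundary.*

*Proof.* By (2.3), $\mu u-(1-\mu)(\langle y\rangle+C/\lambda)$ is a subsolution of (1.5), and it tends to $u$ as $\mu\to1$. We may therefore assume that $u\to-\infty$ at infinity.

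Fix $\mu\in(0,1)$, and let $(x,y)$ maximize $\mu u(x)-v(y)-|x-y|^2/(2\alpha)$. Put $q=(x-y)/\alpha$ and $r=L|x-y|$. Then $r(1+|q|)\to0$ as $\alpha\to0$. The Crandall–Ishii lemma [CIL92, Theorem 3.2] and (I) give

$$\lambda\sup(\mu u-v)\le H(p+q,y)-\mu H\left(p+\tfrac q\mu,x\right)+C(1-\mu)+o(1).$$

By (2.1) and convexity,

$$H(p+q,y)\le(1+r)H(p+q,x)\le\mu H\left(p+\tfrac q\mu,x\right)+(1+r-\mu)\,H\left(p+\tfrac{rq}{1+r-\mu},x\right).$$

For small $\alpha$, the last term is at most $(1+r-\mu)\Theta(|p|+1)$. Thus $\lambda\sup(\mu u-v)\le C(1-\mu)$, and we let $\mu\to1$.

The parabolic case uses the same two inequalities with $p=0$ in the proof of [CIL92, Theorem 8.2]. There the errors $C(1-\mu)$ are absorbed by subtracting $C(1-\mu)t$ from the subsolution. ∎

Perron's method now gives unique continuous solutions of (1.1) and (1.5), and $|\lambda v^\lambda|\le C$. By uniqueness and stability, $v^\lambda$ is stationary, measurable in $\omega$ and continuous in $\lambda$.

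We will also use classical approximations. Replace $A$ and $H$ by

$$A_k=A+k^{-1}I,\qquad H_k(p,y)=\inf_q\{H(q,y)+k|p-q|\}.\tag{2.4}$$

For large $k$, these satisfy (I), (II) and (2.1) with constants independent of $k$. On any bounded set of $p$, we have $H_k=H$ once $k$ is large.

The corresponding equation (1.5) is uniformly elliptic and semilinear, and it is Lipschitz in the gradient. By standard elliptic theory [GT01], its bounded solution $v^\lambda_k$ is $C^2$ and has bounded gradient. Half-relaxed limits and Lemma 1 show that $v_k^\lambda\to v^\lambda$ locally uniformly.

This has two consequences. First, let $w=\sum\theta_jv^{\lambda_j}(\cdot,p_j)$ be a finite convex combination, and let $p=\sum\theta_jp_j$. Then

$$F(D^2w,p+Dw,y)\le-\sum\theta_j\lambda_jv^{\lambda_j}(y,p_j),\tag{2.5}$$

because the corresponding inequality holds pointwise for the approximations. By Lemma 1, it follows that $v^\lambda$ is concave in $p$.

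Second, apply (2.2) to $p\cdot y+v_k^\lambda$, integrate against $\kappa$ and take expectations. By stationarity, the divergence term vanishes and $\mathbb E[Dv_k^\lambda]=0$. Jensen's inequality and the limit $k\to\infty$ give

$$-\mathbb E[\lambda v^\lambda(0,p)]\ge1+\delta|p|.\tag{2.6}$$

Now set $V^\lambda(x,p)=\lambda v^\lambda(x/\lambda,p)$. Theorem 2 and concavity in $p$ give, for $p,p'$ in a bounded set,

$$|V^\lambda|\le C,\qquad|V^\lambda(x,p)-V^\lambda(x',p')|\le C(\lambda+|x-x'|+|p-p'|).\tag{2.7}$$

The next lemma is Evans's perturbed test function argument [E89], with (2.3) in place of a gradient bound.

**Lemma 2.** *Fix $\omega$, a sequence $\varepsilon_j\to0$ and a continuous function $\overline H$. Suppose that $V^{\varepsilon_j}(\cdot,p)\to-\overline H(p)$ locally uniformly for every $p$. Let $u_j$ be continuous, locally uniformly bounded solutions of*

$$\partial_tu_j+F\left(\varepsilon_jD^2u_j,Du_j,\tfrac x{\varepsilon_j}\right)=f_j,$$

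*where $f_j\to0$ locally uniformly. Then the upper half-relaxed limit of $u_j$ is a subsolution of $u_t+\overline H(Du)=0$, and the lower one is a supersolution.*

*Proof.* Let a smooth $\varphi$ touch the upper limit strictly from above at $P_0$. Put $p=D\varphi(P_0)$, and suppose that $\theta:=\varphi_t(P_0)+\overline H(p)>0$. The function $V=V^{\varepsilon_j}(\cdot,p)$ solves

$$V+F(\varepsilon_jD^2V,p+DV,x/\varepsilon_j)=0.$$

For $\varphi_j=\varphi+V/\mu$, we have, at the level of semijets,

$$(\varepsilon_jD^2V,\ p+DV)=\mu(\varepsilon_jD^2\varphi_j,\ D\varphi_j)+(-\mu\varepsilon_jD^2\varphi,\ p-\mu D\varphi).$$

In a small cylinder $Q$ around $P_0$, depending on $\mu$, the last pair has size at most $(|p|+1)(1-\mu)$ for large $j$. By (2.3),

$$\partial_t\varphi_j+F\left(\varepsilon_jD^2\varphi_j,D\varphi_j,\tfrac x{\varepsilon_j}\right)\ge\varphi_t-\frac{V+C(1-\mu)}\mu\ge\frac\theta2\quad\text{in }Q,$$

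provided we choose $\mu$ close to $1$, then $Q$ small, and then $j$ large.

For large $j$ we also have $f_j\le\theta/2$ in $Q$. By Lemma 1, the maximum of $u_j-\varphi_j$ over $\overline Q$ is attained on $\partial Q$. Since $\varphi_j-\varphi$ converges uniformly to a constant, this contradicts the strict touching.

For the lower limit, use $\varphi_j=\varphi+\mu V$ and apply (2.3) to

$$(\varepsilon_jD^2\varphi_j,\ D\varphi_j)=\mu(\varepsilon_jD^2V,\ p+DV)+(\varepsilon_jD^2\varphi,\ D\varphi-\mu p).\qquad∎$$

*Proof of Theorem 1.* Define

$$\overline H(p)=-\limsup_{\lambda\to0}\mathbb E[\lambda v^\lambda(0,p)].$$

We fix $p$ and omit it from the notation where possible. We use the ergodic theorem in the following form: if $g$ is a bounded random variable, then almost surely $g(\tau_{x/\lambda}\omega)\rightharpoonup\mathbb E[g]$ weakly-$*$ in $L^\infty(\mathbb R^n)$ as $\lambda\to0$.

**Step 1: Construct a sublinear subsolution.**

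Choose $\lambda_j\to0$ realizing the upper limit, and put

$$c_j=-\lambda_jv^{\lambda_j}(0),\qquad g_j=D(v^{\lambda_j}*\kappa)(0).$$

By Theorem 2, these random variables are uniformly bounded. Moreover, $\mathbb E[c_j]\to\overline H(p)$ and $\mathbb E[g_j]=0$.

By Mazur's lemma in $L^2(\Omega)$, there are finite convex combinations of $\{(c_j,g_j):j\ge k\}$ that converge almost surely, as $k\to\infty$, to a limit $(c,g)$. We have $\mathbb E[g]=0$. Since

$$|c_j(\tau_z\omega)-c_j(\omega)|\le C\lambda_j(1+|z|),$$

the limit $c$ is invariant. Hence $c=\overline H(p)$ almost surely.

Let $w_k$ be the same convex combinations of the functions $v^{\lambda_j}-v^{\lambda_j}(0)$. They are locally uniformly bounded, and we let $w$ be their upper half-relaxed limit. By (2.5) and stability, almost surely

$$F(D^2w,p+Dw,y)\le\overline H(p)\quad\text{in }\mathbb R^n.\tag{2.8}$$

By Fubini's theorem, almost surely $D(w_k*\kappa)(y)\to g(\tau_y\omega)$ for a.e. $y$. Thus $w_k*\kappa-(w_k*\kappa)(0)$ converges locally uniformly to a Lipschitz function $\widetilde w$ with this gradient. The ergodic theorem gives $\lambda\widetilde w(\cdot/\lambda)\to0$ locally uniformly. Theorem 2 gives $|w-\widetilde w|\le C$. Therefore $w(y)=o(|y|)$ as $|y|\to\infty$.

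**Step 2: Obtain an almost sure lower bound and convergence in probability.**

The function $w^\mu=\mu w-(1-\mu)\langle y\rangle$ is bounded above. By (2.3) and (2.8),

$$w^\mu-\sup w^\mu-\lambda^{-1}\left(\overline H(p)+C(1-\mu)\right)$$

is a subsolution of (1.5), so it lies below $v^\lambda$. Multiply by $\lambda$ and evaluate at $x/\lambda$. Letting $\lambda\to0$ and then $\mu\to1$, we find that almost surely

$$\liminf_{\lambda\to0}V^\lambda(x,p)\ge-\overline H(p)\quad\text{for all }x.\tag{2.9}$$

By dominated convergence, the negative part of $V^\lambda(0,p)+\overline H(p)$ tends to zero in $L^1(\Omega)$. The upper limit of the expectations of $V^\lambda(0,p)+\overline H(p)$ is zero by definition. Hence $V^\lambda(0,p)\to-\overline H(p)$ in $L^1(\Omega)$.

It follows that $\overline H$ is convex, and (2.6) gives its stated lower bound. By stationarity and (2.7), for every $R$,

$$\sup_{|x|,|p'|\le R}|V^\lambda(x,p')+\overline H(p')|\to0\quad\text{in probability.}\tag{2.10}$$

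**Step 3: Obtain a linear inequality at intermediate scales.**

Fix a subgradient $q$ of $\overline H$ at $p$, and define

$$Z_\varepsilon=\sup_{0<\lambda\le\varepsilon^2}\Big(\lambda v^\lambda(0)+\overline H(p)+q\cdot D(v^\lambda*\kappa_{1/\varepsilon})(0)\Big)_+,\qquad0<\varepsilon<1.$$

By Theorem 2, $Z_\varepsilon\le C$. We claim that $\mathbb E[Z_\varepsilon]\to0$.

By (2.10), every sequence tending to zero has a subsequence $\varepsilon_j$ along which the hypothesis of Lemma 2 holds almost surely. It suffices to show that $Z_{\varepsilon_j}(\omega)\to0$ for each such $\omega$.

Take any $\lambda_j\in(0,\varepsilon_j^2]$, and put

$$\psi_j(x)=\varepsilon_j\left(v^{\lambda_j}(x/\varepsilon_j)-v^{\lambda_j}(0)\right).$$

Then $|\psi_j(x)-\psi_j(x')|\le C(\varepsilon_j+|x-x'|)$. So every subsequence has a further subsequence along which $\psi_j$ converges locally uniformly to a Lipschitz function $\psi$, and $-\lambda_jv^{\lambda_j}(0)$ converges to a number $c$. Since $\lambda_j\le\varepsilon_j^2$, we also have $-\lambda_jv^{\lambda_j}(\cdot/\varepsilon_j)\to c$ locally uniformly.

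Apply Lemma 2 to $u_j=p\cdot x+\psi_j(x)-ct$. At every point of differentiability of $\psi$, it gives

$$\overline H(p)+q\cdot D\psi\le\overline H(p+D\psi)\le c.$$

Consequently,

$$\lambda_jv^{\lambda_j}(0)+\overline H(p)+q\cdot D(v^{\lambda_j}*\kappa_{1/\varepsilon_j})(0)\longrightarrow-c+\overline H(p)+q\cdot D(\psi*\kappa)(0)\le0.$$

The sequence $\lambda_j$ was arbitrary, so the claim follows.

**Step 4: Obtain the almost sure upper bound.**

By stationarity, for $\lambda\le\varepsilon^2$ and all $x$,

$$V^\lambda(x)+\overline H(p)+q\cdot D(V^\lambda*\kappa_{\lambda/\varepsilon})(x)\le Z_\varepsilon(\tau_{x/\lambda}\omega).\tag{2.11}$$

Fix $\omega$ such that (2.9) holds and the ergodic theorem applies to $Z_\varepsilon$ for every rational $\varepsilon$. By (2.7), every sequence $\lambda\to0$ has a subsequence along which $V^\lambda$ converges locally uniformly to a bounded Lipschitz function $V$. Pass to the limit in (2.11) in the sense of distributions, and then let $\varepsilon\to0$. This gives

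$$V+\overline H(p)+q\cdot DV\le0.$$

Thus $s\mapsto e^s\left(V(x+sq)+\overline H(p)\right)$ is nonincreasing for every $x$. It tends to zero as $s\to-\infty$, so $V\le-\overline H(p)$. Together with (2.9), this proves that almost surely $V^\lambda(\cdot,p)\to-\overline H(p)$ locally uniformly.

**Step 5: Conclude.**

Intersect these events over $p\in\mathbb Q^n$. By (2.7), the convergence then holds for all $p$ on a single event of probability one.

If $u_0$ is bounded in $C^2$, comparison gives $|u^\varepsilon-u_0|\le C(u_0)t$ for $\varepsilon\le1$. By Lemma 2, the half-relaxed limits along any sequence $\varepsilon_j\to0$ are a subsolution and a supersolution of (1.3). Lemma 1 also applies to (1.3), so both limits equal $u$.

Both evolutions are contractions in the supremum norm. The result therefore extends by density to all bounded, uniformly continuous $u_0$. ∎

*Proof of Corollary 1.* In part 1, take $b=\operatorname{div}A$. A nonnegative symmetric matrix field bounded in $C^2$ has a Lipschitz square root [SV79, Theorem 5.2.3], so (I) holds.

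Choose $R$ such that $H\ge\Theta(0)+1$ on $\{|p|=R\}$. Convexity along rays gives $H\ge|p|/R$ for $|p|\ge R$. For $|p|\le R$, convexity on the radial segment from $p$ to the sphere of radius $2R$ gives $H\ge-\Theta(2R)$. Hence (IV) holds.

In part 2, (IV) follows in the same way, because $b-\operatorname{div}A$ is bounded and $H$ is superlinear. Part 3 is part 1 with $A=A_0+S$ and $H=c(y)|p|$. ∎

## 3. The oscillation estimate

### 3.1. Proof of Theorem 2

Let $v^\lambda_k$ be the approximations defined by (2.4). The function $u=p\cdot y+v_k^\lambda$ is $C^2$ and has bounded gradient. Dropping the index $k$ from the coefficients, we have

$$|-\mathcal Lu+H(Du,y)|\le B\quad\text{in }\mathbb R^n,\tag{3.1}$$

where $B$ is independent of $k$ and $\lambda$.

It suffices to prove that any such $u$ satisfies $|u(y)-u(z)|\le C(1+|y-z|)$. In this subsection, constants depend only on $n,L,\delta,\Theta,B$, which we call the data. The boundedness of $Du$ is used only qualitatively.

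We begin with what follows from the subsolution inequality.

**Lemma 3.** *There are a smooth function $\overline u\ge u$ and a constant $C_0\ge1$, depending only on the data, such that*

$$|D\overline u|+|D^2\overline u|\le C_0,\qquad\int_{B_1(x)}(\overline u-u)\le C_0\quad\text{for all }x.$$

*Proof.* By (2.2) and (3.1),

$$-\operatorname{div}(ADu)+\delta|Du|\le B\quad\text{a.e.}\tag{3.2}$$

Let $\rho(y)=e^{-\gamma|y-x|}$ with $\gamma=\delta/(2L^2+2L)$, so that $|A||D\rho|\le\delta\rho/2$. Multiplying (3.2) by $\rho$ and integrating by parts gives

$$\frac\delta2\int\rho|Du|\le B\int\rho.$$

Let $m_x$ be the mean of $u$ over $B_2(x)$, and let $\chi=1+1/n$. The Sobolev–Poincaré inequality yields

$$\|u-m_x\|_{L^\chi(B_2(x))}\le C.\tag{3.3}$$

Put $\phi=1+\log(1+e^{u-m_x})$. This is an increasing convex function of $u$ with derivative at most one. Hence $\phi$ also satisfies (3.2). Moreover, $\phi\ge1$ and $\|\phi\|_{L^\chi(B_2(x))}\le C$.

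Let $s\ge\chi$, and let $0\le\zeta\le1$ be a cutoff supported in $B_2(x)$. We test the inequality for $\phi$ with $\zeta^2\phi^{s-1}$. Note that $\operatorname{div}(SD\phi)=\operatorname{div}S\cdot D\phi$, and that $\operatorname{div}S$ is bounded and divergence free. We obtain

$$
\begin{aligned}
&(s-1)\int\zeta^2\phi^{s-2}|\sigma^TD\phi|^2+\frac\delta s\int\zeta^2|D(\phi^s)|\\
&\qquad\le B\int\zeta^2\phi^s+2\int\zeta\phi^{s-1}|\sigma^TD\phi||\sigma^TD\zeta|+\frac Cs\int\phi^s|D(\zeta^2)|.
\end{aligned}
$$

Since $s-1\ge1/n$, Young's inequality absorbs the factor $|\sigma^TD\phi|$ on the right. The Sobolev inequality in $W^{1,1}$ then gives

$$\|\zeta^2\phi^s\|_{L^\chi}\le C\int|D(\zeta^2\phi^s)|\le Cs\left(1+\|D\zeta\|_{L^\infty}^2\right)\int_{\operatorname{supp}\zeta}\phi^s.$$

With $s_j=\chi^j$ and $r_j=1+2^{1-j}$ for $j\ge1$, it follows that

$$\|\phi\|_{L^{s_{j+1}}(B_{r_{j+1}}(x))}\le(C4^js_j)^{1/s_j}\|\phi\|_{L^{s_j}(B_{r_j}(x))}.$$

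The product of these factors converges. Therefore $u-m_x\le\phi\le C$ in $B_1(x)$.

By (3.3), the function $u*\kappa-m_x$ and its first two derivatives are bounded by $C$ in $B_1(x)$. Since $x$ is arbitrary, $\overline u=u*\kappa+C$ has the required properties. ∎

*Proof of Theorem 2.* Let $d=\overline u-u\ge0$ and $d_*=\sup d$. Since $u$ is Lipschitz, $d$ is Lipschitz and $d_*<\infty$. As $|D\overline u|\le C_0$, it suffices to bound $d_*$ in terms of the data.

**Step 1: Define an auxiliary function of $N+1$ points.**

Let $\alpha\in(0,1)$ and $K\ge2L$. They will be chosen in Step 5, in terms of the data only. Choose unit vectors $\nu_1,\dots,\nu_N$ such that every unit vector is within distance $\alpha$ of one of them. Put

$$\Psi_i(e)=K|e|+\frac1N|\hat e-\nu_i|^2\quad(e\ne0),\qquad\beta=\frac{\alpha^2}N.$$

The second term of $\Psi_i$ is homogeneous of degree zero. Hence

$$D\Psi_i(e)\cdot\hat e=K,\qquad|e||D\Psi_i(e)|+|e|^2|D^2\Psi_i(e)|\le C(n)\left(K|e|+\frac1N\right).\tag{3.4}$$

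The sets $U_i=\{e\ne0:\Psi_i(e)<\beta/(4N)\}$ are nonempty, open, congruent and contained in $B_1$. Define

$$C_1=1+\frac{C_0}{|U_1|},\qquad\eta=\frac\beta{4NC_1}.$$

Note that $N\eta\le1/4$. We will prove that

$$d_*\le\beta+\beta/\eta.\tag{3.5}$$

Suppose that (3.5) fails. For $\gamma\in(0,1)$, consider

$$\Phi(x,y_1,\dots,y_N)=d(x)-\eta\sum_{i=1}^Nd(y_i)-\sum_{i=1}^N\Psi_i(y_i-x)-\gamma\langle x\rangle$$

on the open set where $y_i\ne x$ for every $i$.

**Step 2: Locate a maximizer.**

Choose $x$ with $d(x)>d_*-\beta/4$. By Lemma 3, each set $x+U_i$ contains a point $y_i$ with $d(y_i)\le C_1$. Fix $\gamma$ such that $\gamma\langle x\rangle\le\beta/4$. At this configuration, $\Phi>d_*-\beta$.

All terms subtracted in $\Phi$ are nonnegative. On the set $\{\Phi\ge d_*-\beta\}$ we therefore have

$$d(x)\ge d_*-\beta,\qquad d(y_i)\le\frac\beta\eta,\qquad\sum_i\Psi_i(y_i-x)\le\beta,\qquad\gamma\langle x\rangle\le\beta.$$

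Since (3.5) fails, $d(x)-d(y_i)$ has a positive lower bound on this set. So does $|x-y_i|$, because $d$ is Lipschitz. The set is thus a compact subset of the domain of $\Phi$, and $\Phi$ attains its maximum.

From now on, $(x,y_1,\dots,y_N)$ denotes a maximizer. Put $e_i=y_i-x$ and $q_i=D\Psi_i(e_i)$. The bound $\sum_i\Psi_i(e_i)\le\beta$ and (3.4) give

$$|\hat e_i-\nu_i|\le\alpha,\qquad L|e_i|\le\frac12,\qquad\sum_i\left(|e_i||q_i|+|e_i|^2|D^2\Psi_i(e_i)|\right)\le C(n).\tag{3.6}$$

*All constants in Steps 3 and 4 are independent of $\alpha,K,N,\eta$ and $\gamma$.*

**Step 3: Apply the maximum principle.**

Write $p_0=Du(x)$ and $p_i=Du(y_i)$. The first-order conditions are

$$\eta p_i=q_i+\eta D\overline u(y_i),\qquad p_0=\sum_iq_i+D\overline u(x)-\gamma\frac x{\langle x\rangle}.\tag{3.7}$$

Let $\Sigma$ be the matrix obtained by stacking $\sigma(x),\sigma(y_1),\dots,\sigma(y_N)$ vertically, and let $\mathbf b=(b(x),b(y_1),\dots,b(y_N))$. At the maximizer,

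$$\operatorname{tr}(\Sigma\Sigma^TD^2\Phi)+\mathbf b\cdot D\Phi\le0.$$

On a function of a single point, this operator acts as $\mathcal L$. On $\Psi_i(y_i-x)$ it gives

$$\operatorname{tr}\left((\sigma(y_i)-\sigma(x))(\sigma(y_i)-\sigma(x))^TD^2\Psi_i(e_i)\right)+(b(y_i)-b(x))\cdot q_i.$$

By (I) and (3.6), the sum of the absolute values of these terms is at most $C$. Hence

$$\mathcal Ld(x)-\eta\sum_i\mathcal Ld(y_i)\le C.$$

Lemma 3 and (3.1) give $|\mathcal Ld+H(Du,\cdot)|\le C$. Since $N\eta\le1/4$, we get

$$\eta\sum_iH(p_i,y_i)-H(p_0,x)\le C.$$

Put $\theta_i=\eta(1-L|e_i|)\in[\eta/2,\eta]$. By (2.1), $\eta H(p_i,y_i)\ge\theta_iH(p_i,x)$. Therefore

$$\sum_i\theta_iH(p_i,x)-H(p_0,x)\le C.\tag{3.8}$$

**Step 4: Bound the subgradient of $H$ at $p_0$.**

Let $\theta_*=1-\sum_i\theta_i\in[3/4,1]$, and define $p_*$ by

$$p_0=\theta_*p_*+\sum_i\theta_ip_i.\tag{3.9}$$

By (3.7),

$$\theta_*p_*=D\overline u(x)-\gamma\frac x{\langle x\rangle}-\sum_i\theta_iD\overline u(y_i)+L\sum_i|e_i|q_i.$$

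Thus $|p_*|\le C$, by Lemma 3 and (3.6).

Let $a$ be a subgradient of $H(\cdot,x)$ at $p_0$, and put

$$G(\xi)=H(\xi,x)-H(p_0,x)-a\cdot(\xi-p_0)\ge0.$$

By (3.9), the linear terms cancel in the following sum, and (3.8) bounds what remains:

$$\theta_*G(p_*)+\sum_i\theta_iG(p_i)=\theta_*H(p_*,x)+\sum_i\theta_iH(p_i,x)-H(p_0,x)\le C.$$

Every term on the left is nonnegative. Hence $G(p_*)\le C$, and $\eta G(p_i)\le C$ for each $i$.

If $a\neq0$, the first of these bounds gives

$$0\le G(p_*+\hat a)=G(p_*)+H(p_*+\hat a,x)-H(p_*,x)-|a|\le C-|a|.$$

So $|a|\le C$. Next, $G(0)\ge0$ and (2.1) give

$$G(p_i)=G(0)+H(p_i,x)-H(0,x)-a\cdot p_i\ge\delta|p_i|-a\cdot p_i-\Theta(0).$$

Multiply this by $\eta$, and use $|\eta p_i-q_i|\le C_0$ from (3.7). We conclude that there is $M\ge1$, depending only on the data, such that

$$|a|\le M,\qquad\delta|q_i|-a\cdot q_i\le M\quad\text{for }i=1,\dots,N.\tag{3.10}$$

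**Step 5: Derive a contradiction.**

Since $M$ does not depend on the parameters of Step 1, we may take them to be

$$\alpha=\frac\delta{4M},\qquad K=\max\left\{2L,\frac{3M}\delta\right\}.$$

Choose $i$ such that $\big|a+|a|\nu_i\big|\le\alpha|a|$. By (3.6) and (3.10),

$$\big|a+|a|\hat e_i\big|\le2\alpha M=\frac\delta2.$$

By (3.4), $q_i\cdot\hat e_i=K$, and in particular $|q_i|\ge K$. Hence

$$\delta|q_i|-a\cdot q_i\ge\delta|q_i|+|a|K-\frac\delta2|q_i|\ge\frac{\delta K}2>M.$$

This contradicts (3.10), so (3.5) holds. Its right-hand side depends only on the data. Therefore

$$|u(y)-u(z)|\le C_0|y-z|+d_*\le C(1+|y-z|).$$

Subtracting $p\cdot y$ and letting $k\to\infty$ proves Theorem 2. ∎

### 3.2. An example

*Proof of Proposition 1.* We define all functions on $[-\frac12,\frac12]^2$ and extend them periodically. Write $r=|y|$ and $y^\perp=(-y_2,y_1)$.

Choose $\zeta\in C_c^\infty((\frac18,\frac38))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac3{16},\frac5{16}]$. Let $\sigma$ be the column vector $\zeta(r)r^{-1/2}y^\perp$. Then, for every smooth radial function $\phi$,

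$$\operatorname{div}A=-\zeta^2\hat y,\qquad\operatorname{tr}(AD^2\phi)=\zeta^2\phi'(r).$$

In particular, $\|\operatorname{div}A\|_{L^\infty}=1$.

Let $f$ be smooth, with $0\le f\le1$, $f=0$ for $r\le\frac1{16}$ and $f=1$ for $r\ge\frac18$. Let $\phi$ be smooth, radial and nondecreasing in $r$, with $\phi=0$ for $r\le\frac3{16}$ and $\phi=1$ for $r\ge\frac5{16}$. The function $w=t\phi(x/\varepsilon)$ satisfies

$$w_t-\varepsilon\operatorname{tr}(AD^2w)+|Dw|=\phi+\frac t\varepsilon(1-\zeta^2)\phi'=\phi\le f.$$

Thus $w$ is a subsolution, while $t$ is a supersolution. By comparison,

$$t\phi(x/\varepsilon)\le u^\varepsilon(x,t)\le t.$$

It follows that $u^\varepsilon=t$ wherever $\operatorname{dist}(x,\varepsilon\mathbb Z^2)\ge5\varepsilon/16$.

Where $\operatorname{dist}(x,\varepsilon\mathbb Z^2)<\varepsilon/16$, the equation reads $u^\varepsilon_t+|Du^\varepsilon|=0$. There $u^\varepsilon$ is nonnegative and nonincreasing in time, so it is zero.

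Both regions meet every cell of side $\varepsilon$. A locally uniform limit would therefore equal both $0$ and $t$, which is impossible. ∎

A uniformly distributed shift turns these periodic coefficients into a stationary ergodic medium. This medium satisfies (I)–(III), and it satisfies (IV) with $\delta=0$.
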